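\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{The Ramsey exponent of algebraic graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph or hypergraph is \emph{algebraic of complexity $(n,d,m)$} if its vertices are points of $\F^n$, for some field $\F$, and its edges are decided by the zero-patterns of $m$ polynomials of degree at most $d$. Sudakov and Tomon proved that, for fixed $n,d,m$, every such graph on $N$ vertices has a clique or an independent set of size $N^{\Omega(1/ndm)}$.

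We show that the correct exponent is $1/n$. Every algebraic graph of complexity $(n,d,m)$ has a clique or an independent set of size at least $N^{1/n}/(12dm)$. Conversely, for every $n$ there are algebraic graphs in dimension $n$, defined by a bounded number of linear equations, whose cliques and independent sets all have size $O_n(N^{1/n})$. For $r$-uniform hypergraphs, we show that the reciprocal of the best exponent lies between $(r-1)(n-1)+1$ and $(r-1)n$.
\end{abstract}

\section{Introduction}

Call a set of vertices in a graph or hypergraph \emph{homogeneous} if it is a clique or an independent set. By classical results of Erd\H{o}s and Szekeres \cite{ESz} and Erd\H{o}s \cite{E47}, the largest homogeneous set that can be guaranteed in an $N$-vertex graph has size $\Theta(\log N)$. The extremal examples are random, while several well-known explicit substitutes, such as the Paley graphs and the graphs of Frankl and Wilson \cite{FW}, are defined by polynomial equations. It is therefore natural to ask how small the homogeneous sets of a graph defined in this way can be.

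We use the framework of Sudakov and Tomon \cite{ST}. Let $\F$ be a field and let $V\subset\F^n$ be finite. A coloring of the $r$-element subsets of $V$ is \emph{algebraic of complexity $(n,d,m)$} if there are polynomials $f_1,\dots,f_m:(\F^n)^r\to\F$ of degree at most $d$ and a function $\phi$ such that, for all distinct $v_1,\dots,v_r\in V$, the color of $\{v_1,\dots,v_r\}$ equals
$$\phi\big([f_1(v_1,\dots,v_r)=0],\dots,[f_m(v_1,\dots,v_r)=0]\big).$$
Here $n,d,m$ are positive integers and the brackets denote truth values. An $r$-uniform hypergraph is \emph{algebraic of complexity $(n,d,m)$} if the coloring of its $r$-sets as edges and non-edges is.

\subsection{The exponent for algebraic graphs}

R\'onyai, Babai and Ganapathy \cite{RBG} found a balanced complete bipartite graph of size $\Omega_{n,d,m}(N^{1/(n+1)})$ in every $N$-vertex algebraic graph of complexity $(n,d,m)$, or in its complement. The main theorem of Sudakov and Tomon \cite[Theorem 1.1]{ST} gives a homogeneous set of size $\Omega_{n,d,m}(N^{1/\gamma})$, where, for $n,d\geq 2$,
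$$\gamma=O\left(nm\min\left\{d,\frac{n\log d}{\log n}\right\}\right).$$
To our knowledge, this is the best bound previously stated for the problem. Its exponent tends to zero as $d$ or $m$ grows. Our first result removes both parameters from the exponent.

\begin{theorem}\label{thm:main}
Every algebraic graph of complexity $(n,d,m)$ on $N$ vertices has a homogeneous set of size at least
$$\frac{N^{1/n}}{12dm}.$$
\end{theorem}

\noindent
As the bound is explicit, it also applies when the parameters grow with $N$. For instance, if $d$, $m$ and the size of the largest homogeneous set are all polylogarithmic in $N$, then $n=\Omega(\log N/\log\log N)$.

In the other direction, the Frankl--Wilson graphs can be realized in dimension $n=p^2-1$, for $p$ prime, and their homogeneous sets have size $O_p(N^{1/(p+1)})$; see \cite{ST}. This exponent is about $1/\sqrt n$. The counting and sampling method of Alon and R\"odl \cite{AR} and Mubayi and Verstra\"ete \cite{MV}, applied to the orthogonality graphs of Alon and Krivelevich \cite{AK}, gives the smaller exponent $2/(n+1)+o(1)$. Our second result, which takes most of the work, shows that Theorem~\ref{thm:main} has the right order of magnitude in every dimension.

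\begin{theorem}\label{thm:sharp}
For every positive integer $n$ there are $m=m(n)$ and $C=C(n)$ with the following property. For every $N$, there is an $N$-vertex algebraic graph of complexity $(n,1,m)$ in which every homogeneous set has size at most $CN^{1/n}$.
\end{theorem}

\noindent
Thus, for all fixed $n$, $d\geq1$ and $m\geq m(n)$, the largest homogeneous set guaranteed in an algebraic graph of complexity $(n,d,m)$ has size $\Theta(N^{1/n})$.

\subsection{The exponent for algebraic hypergraphs}

Algebraic hypergraphs of fixed complexity also have homogeneous sets of polynomial size. This follows from the work of Malliaris and Shelah \cite{MS} on stable hypergraphs, and Sudakov and Tomon \cite[Theorem 1.3]{ST} obtained the size $\Omega(N^{1/\gamma})$ with $\gamma=2r^2m(\binom{n+d}{d}+1)$. We show that one can take $\gamma=(r-1)n$, for any number of colors.

\begin{theorem}\label{thm:hyper}
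Let $r\geq2$. Every algebraic coloring of complexity $(n,d,m)$ of the $r$-element subsets of an $N$-element set has a monochromatic clique of size at least
$$\frac1{12}\left(\frac{N^{1/n}}{dm}\right)^{1/(r-1)}.$$
\end{theorem}

\noindent
The case $r=2$ contains Theorem~\ref{thm:main}, and it also improves the multicolor result \cite[Theorem 1.2]{ST}. For $r\geq 3$, a different construction shows that the exponent is close to optimal.

\begin{theorem}\label{thm:hypersharp}
Let $r\geq3$, $n\geq2$ and $\gamma=(r-1)(n-1)+1$. There are $d,m,C$, depending only on $r$ and $n$, such that for every $N\geq2$ there is an $N$-vertex $r$-uniform algebraic hypergraph of complexity $(n,d,m)$ with independence number at most $C$ and clique number at most $CN^{1/\gamma}\log^2N$.
\end{theorem}

Let $\gamma_r(n)$ be the infimum of those $\gamma>0$ for which, for all fixed $d$ and $m$, every $N$-vertex $r$-uniform algebraic hypergraph of complexity $(n,d,m)$ has a homogeneous set of size $\Omega(N^{1/\gamma})$. Together with the trivial bound $\gamma_r(1)\geq 1$, our theorems give the following.

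\begin{corollary}\label{cor:exponent}
For all $r\geq2$ and $n\geq1$,
$$(r-1)(n-1)+1\leq\gamma_r(n)\leq(r-1)n.$$
In particular, $\gamma_2(n)=n$, and $\gamma_r(n)=(1+o(1))(r-1)n$ as $n\to\infty$, uniformly in $r$.
\end{corollary}

\subsection{Related results and methods}

Algebraic graphs of fixed complexity have bounded VC-dimension. Nguyen, Scott and Seymour \cite{NSS} proved that all graphs of VC-dimension at most $D$ have homogeneous sets of polynomial size, and Sun, Wang and Zeng \cite{SWZ} recently obtained the exponent $(CD)^{-D}$. The VC-dimension of an algebraic graph is not bounded in terms of $n$ alone, so these results do not give an exponent independent of $d$ and $m$.

The proof of Theorem~\ref{thm:hyper} adapts an idea of Conlon, Fox, Gasarch, Harris, Ulrich and Zbarsky \cite{CFGHUZ}. They combined B\'ezout's theorem, induction on the dimension of an irreducible variety and random sampling to find large subsets of a point set with distinct volumes, and their exponent has the same shape as ours. We replace the induction by one extremal choice of a variety, weighted by its degree, which gives the dependence on $d$ and $m$. Similar normalized counts appear in the work of Walsh \cite{Walsh}.

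As in the Frankl--Wilson construction, adjacency in Theorem~\ref{thm:sharp} depends on the intersection pattern of two sets, and we analyze it with F\"uredi's sunflower theorem \cite{Fu}; see \cite{JJSW} for related Ramsey problems on restricted intersections. Our patterns are the subspaces of $\F_p^n$, and the main new ingredient is a property of random colorings of these subspaces, Lemma~\ref{lem:coloring}. Both constructions use the container idea, which goes back to Kleitman and Winston \cite{KW}. The last step in the proof of Theorem~\ref{thm:hypersharp} is the counting and sampling method of \cite{AR,MV}, which Balogh and Solymosi \cite{BS} also used for a geometric hypergraph.

\medskip
In Section~\ref{sect:lower} we fix our notation and prove Theorems~\ref{thm:main} and~\ref{thm:hyper}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sect:graphs}, and Theorem~\ref{thm:hypersharp} in Section~\ref{sect:hypergraphs}. We end with some remarks and open problems.

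\section{Homogeneous sets in algebraic hypergraphs}\label{sect:lower}

In this section we show that every finite point set has a large subset on which each polynomial of low degree vanishes either everywhere or rarely. Theorem~\ref{thm:hyper} then follows by sampling from this subset.

\subsection{Notation and preliminaries}

We write $[k]=\{1,\dots,k\}$, and $\bigcup\cA$ for the union of the members of a family $\cA$. Logarithms are natural unless a base is shown. We use two standard concentration inequalities. By Chernoff's inequality, a sum of independent $[0,1]$-valued random variables with total mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$. By McDiarmid's inequality \cite{McD}, if $\xi$ is a function of at most $k$ independent random variables, and changing any one of them changes $\xi$ by at most $c$, then $\mathbb{P}(\xi\geq\mathbb{E}\xi+\lambda)\leq\exp(-2\lambda^2/(kc^2))$ for $\lambda>0$.

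Varieties are affine, and the degree of an irreducible variety is the degree of its projective closure. We need the following form of B\'ezout's theorem; see \cite[Theorems I.7.2 and I.7.7]{Ha}.

\begin{lemma}\label{lem:bezout}
Let $\F$ be algebraically closed and let $W\subset\F^n$ be an irreducible variety of dimension $k\geq1$. If a polynomial $g$ of degree at most $d$ does not vanish identically on $W$, then $W\cap\{g=0\}$ is a possibly empty union of irreducible varieties of dimension $k-1$, whose degrees sum to at most $d\deg W$.
\end{lemma}

\subsection{Zeros of polynomials}

The next lemma finds a subset that satisfies the same zero estimate as a grid of side length $K$.

\begin{lemma}\label{lem:subset}
Let $V\subset\F^n$ have size $N$, and let $1\leq K\leq N^{1/n}$. There is $U\subset V$ with $|U|\geq N/K^{n-1}\geq K$ such that, for every $d$, each polynomial of degree at most $d$ either vanishes on all of $U$ or has at most $d|U|/K$ zeros in $U$.
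\end{lemma}

\begin{proof}
We may assume that $\F$ is algebraically closed. For an irreducible variety $W\subset\F^n$, let
$$\rho(W)=\frac{|V\cap W|}{K^{\dim W}\deg W}.$$
We have $\rho(\F^n)=N/K^n\geq1$. If $\rho(W)\geq1$, then $\deg W\leq N$, so $\rho$ takes only finitely many values that are at least $1$. Hence $\rho$ attains its maximum. As $\rho\leq1$ on points, the maximum is attained by some $W$ of dimension $k\geq1$. Let $U=V\cap W$. Then $|U|\geq\rho(W)K\geq N/K^{n-1}$.

Suppose that $g$ has degree at most $d$ and does not vanish on all of $U$. Let $W_1,\dots,W_\ell$ be the components of $W\cap\{g=0\}$. By Lemma~\ref{lem:bezout} and the choice of $W$, the number of zeros of $g$ in $U$ is at most
$$\sum_{i=1}^{\ell}|V\cap W_i|\leq\rho(W)K^{k-1}\sum_{i=1}^{\ell}\deg W_i\leq\rho(W)K^{k-1}d\deg W=\frac{d|U|}{K}.\qedhere$$
\end{proof}

We deduce the following slightly stronger form of Theorem~\ref{thm:hyper}.

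\begin{theorem}\label{thm:central}
Let $r\geq2$, let $V\subset\F^n$ have size $N$, and let $1\leq K\leq N^{1/n}$. Let $f_1,\dots,f_m:(\F^n)^r\to\F$ be polynomials of degree at most $d$. Then there are sets $S\subset U\subset V$ with
$$|U|\geq\frac{N}{K^{n-1}}\qquad\text{and}\qquad|S|\geq\frac1{12}\left(\frac K{dm}\right)^{1/(r-1)}$$
such that each $f_i$ either vanishes on all of $U^r$, or is nonzero at every $r$-tuple of distinct elements of $S$.
\end{theorem}

\begin{proof}
Take $U$ from Lemma~\ref{lem:subset}. We first show, by induction on $k$, that a polynomial $f$ of degree at most $d$ on $(\F^n)^k$ that does not vanish on all of $U^k$ vanishes on at most a $kd/K$ fraction of $U^k$. For $k=1$ this is the lemma. Let $k\geq2$, and fix $u_1,\dots,u_k\in U$ with $f(u_1,\dots,u_k)\neq0$. By induction, $f(x_1,\dots,x_{k-1},u_k)\neq0$ for all but a $(k-1)d/K$ fraction of the tuples $(x_1,\dots,x_{k-1})\in U^{k-1}$. For each tuple with this property, the polynomial $f(x_1,\dots,x_{k-1},\cdot)$ is nonzero at $u_k$, so it vanishes on at most a $d/K$ fraction of $U$. This completes the induction.

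Let $s=\lfloor(K/(3rdm))^{1/(r-1)}\rfloor$. It is enough to find a suitable $S$ of size at least $(s+1)/2$, because $3r\leq6^{r-1}$. If $s=0$, a single point will do. Otherwise, choose $x_1,\dots,x_s\in U$ uniformly and independently. Call a pair of distinct indices \emph{bad} if the two points coincide. Call an ordered $r$-tuple of distinct indices \emph{bad} if some $f_i$ that does not vanish on all of $U^r$ vanishes at the corresponding points. As $|U|\geq K\geq6s$, the expected number of bad pairs and tuples is at most
$$\frac{s^2}{2K}+s^r\cdot\frac{rdm}{K}\leq\frac s{12}+\frac s3<\frac s2.$$
Fix an outcome with fewer than $s/2$ of them, and delete one index from each. At least $(s+1)/2$ indices remain, and their points form the required set $S$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hyper}]
Apply Theorem~\ref{thm:central} to the defining polynomials, with $K=N^{1/n}$. All $r$-tuples of distinct elements of $S$ have the same zero-pattern, so $S$ is monochromatic.
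\end{proof}

\section{A construction of algebraic graphs}\label{sect:graphs}

We now turn to Theorem~\ref{thm:sharp}. The vertices of our graph will be the points of $\F_q^n$, where $q$ is a power of a prime $p=p(n)$. Two distinct vertices $x$ and $y$ determine the proper subspace
\begin{equation}\label{eq:pattern}
A(x,y)=\{a\in\F_p^n:\langle a,x\rangle=\langle a,y\rangle\}
\end{equation}
of $\F_p^n$, where $\langle a,x\rangle=\sum_i a_ix_i\in\F_q$. We color the subspaces of $\F_p^n$ red and blue, and join $x$ to $y$ if $A(x,y)$ is red.

For a family $\cA$ of subspaces, let
$$I(\cA)=\{A\cap A':A,A'\in\cA,\ A\neq A'\}\qquad\text{and}\qquad Y(\cA)=\bigcup I(\cA).$$
Thus $I(\cA)$ is the set of pairwise intersections, without multiplicities, and $Y(\cA)$ is the set of vectors that $\cA$ covers at least twice. The property of the coloring that we need is the following.

\begin{lemma}\label{lem:coloring}
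Let $n\geq2$, and let $p$ be a prime that is sufficiently large in terms of $n$. The linear subspaces of $\F_p^n$ can be colored red and blue so that, whenever $\cA$ is a family of proper subspaces with $\bigcup\cA=\F_p^n$, both colors appear in $\cA\cup I(\cA)$.
\end{lemma}

We show that a random coloring works, in three steps. First, subspaces of a given dimension with monochromatic intersections must be almost disjoint. Second, every almost disjoint family is nearly contained in one of a small number of fixed families, which are themselves close to disjoint. Third, one color class of such a fixed family covers at most about half of the vectors missed by the subspaces of larger dimension.

Until Lemma~\ref{lem:coloring} is proved, $n\geq2$ is fixed, $p$ is large, and asymptotic notation refers to $p\to\infty$. Each subspace is colored red or blue, uniformly and independently. Note that there are at most $p^{n^2}$ subspaces. Set
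$$L=(n^2+1)\log_2p\qquad\text{and}\qquad\theta=p^{-1/5}.$$

\subsection{Almost disjoint families}

\begin{lemma}\label{lem:few}
With probability $1-o(1)$, every family $\cT$ of subspaces for which $I(\cT)$ is monochromatic satisfies $|I(\cT)|\leq L|\cT|$.
\end{lemma}

\begin{proof}
There are at most $p^{n^2t}$ families $\cT$ of size $t$. If $|I(\cT)|>Lt$, then $I(\cT)$ is monochromatic with probability at most $2\cdot2^{-Lt}$. Hence the statement fails with probability at most $2\sum_{t\geq1}p^{-t}=o(1)$.
\end{proof}

Let $j\in[n-1]$. Say that a family $\cA$ of $j$-dimensional subspaces is \emph{almost disjoint} if
$$\sum_{A\in\cA}|A\cap Y(\cA)|\leq\theta^4p^j|\cA|.$$
The sets $A\setminus Y(\cA)$ are pairwise disjoint, so such a family satisfies $(1-\theta^4)p^j|\cA|\leq p^n$. In particular,
\begin{equation}\label{eq:size}
|\cA|\leq2p^{n-j}.
\end{equation}

\begin{lemma}\label{lem:disjoint}
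Let $\cA$ be a family of $j$-dimensional subspaces such that $|I(\cT)|\leq L|\cT|$ for every $\cT\subset\cA$. Then $\cA$ is almost disjoint.
\end{lemma}

\begin{proof}
For $D\in\{1,2,4,\dots\}$, let $Y_D$ be the set of vectors that lie in at least $2D$ and fewer than $4D$ members of $\cA$. These sets partition $Y(\cA)$. At most $L$ of them are nonempty, as $|\cA|\leq p^{n^2}$.

Fix $D$, and let $\cT$ contain each member of $\cA$ independently with probability $1/D$. Given $v\in Y_D$, choose two disjoint groups of $D$ members containing $v$. Each group meets $\cT$ with probability $1-(1-1/D)^D\geq1/2$, so $v\in Y(\cT)$ with probability at least $1/4$. On the other hand, we always have $|Y(\cT)|\leq p^{j-1}|I(\cT)|\leq Lp^{j-1}|\cT|$. Taking expectations gives $|Y_D|/4\leq Lp^{j-1}|\cA|/D$. Therefore, as $p$ is large,
$$\sum_{A\in\cA}|A\cap Y(\cA)|\leq\sum_D4D|Y_D|\leq16L^2p^{j-1}|\cA|\leq\theta^4p^j|\cA|.\qedhere$$
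\end{proof}

\subsection{Containers}

The point of the next lemma is that the number of containers is $e^{o(M)}$, while each container has at most $2M$ members.

\begin{lemma}\label{lem:containers}
Let $j\in[n-1]$ and $M=p^{n-j}$. There is a collection $\mathfrak{C}_j$ of at most $\exp(O(\theta M\log p))$ families of $j$-dimensional subspaces, not depending on the coloring, with the following properties.
\begin{enumerate}
\item[(i)] Every $\cC\in\mathfrak{C}_j$ satisfies $|\cC|\leq2M$ and $|Y(\cC)|\leq2\theta p^n$.
\item[(ii)] For every almost disjoint family $\cA$ of $j$-dimensional subspaces, there is $\cC\in\mathfrak{C}_j$ with $|\cA\setminus\cC|\leq12\theta M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an ordering of the $j$-dimensional subspaces. Given a family $\cT$ of at most $4\theta M$ of them, call a $j$-dimensional subspace $B$ a \emph{candidate} if
$$\Big|B\cap\bigcup\cT\Big|\leq\frac{\theta^3p^j}{2}.$$
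Go through the candidates in order, and \emph{accept} a candidate if at most $\theta p^j$ of its vectors lie in previously accepted candidates. Let $\cC(\cT)$ be the family of accepted candidates, and let $\mathfrak{C}_j$ consist of all the families $\cC(\cT)$. Then $|\mathfrak{C}_j|\leq(p^{n^2}+1)^{4\theta M}$, as required.

Each accepted candidate covers at least $(1-\theta)p^j$ new vectors, so $|\cC(\cT)|\leq2M$. It also covers at most $\theta p^j$ old vectors, so $|Y(\cC(\cT))|\leq2M\theta p^j=2\theta p^n$. This proves (i).

For (ii), let $X=\bigcup\cA$ and $Y=Y(\cA)$. Let $\cT$ contain each member of $\cA$ independently with probability $\theta$. By \eqref{eq:size} and Markov's inequality, $|\cT|\leq4\theta M$ with probability at least $1/2$.

Consider a $j$-dimensional subspace $B\notin\cA$ with $|B\cap X|\geq\theta^2p^j$. Partition $B\cap X$ into possibly empty sets $P_A\subset B\cap A$, for $A\in\cA$. Since $B\neq A$, we have $|P_A|\leq p^{j-1}$. Hence $\sum_{A\in\cT}|P_A|/p^{j-1}$ is a sum of independent $[0,1]$-valued random variables, with mean at least $\theta^3p=p^{2/5}$. If $B$ is a candidate, this sum is at most $\theta^3p/2$, which has probability at most $\exp(-p^{2/5}/8)$. There are at most $p^{n^2}$ choices of $B$. We can therefore fix $\cT\subset\cA$ of size at most $4\theta M$ such that every candidate $B\notin\cA$ satisfies $|B\cap X|<\theta^2p^j$. Let $\cC=\cC(\cT)$ and $Z=X\cap\bigcup(\cC\setminus\cA)$. Then
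$$|Z|\leq2M\theta^2p^j.$$

Each $A\in\cA\setminus\cC$ falls into one of three cases.
\begin{description}
\item[Case 1.] $A\in\cT$. There are at most $4\theta M$ such $A$.
\item[Case 2.] $|A\cap Y|>\theta^3p^j/2$. As $\cA$ is almost disjoint, there are at most $2\theta|\cA|\leq4\theta M$ such $A$.
\item[Case 3.] Neither of the above holds. Then $A\cap\bigcup\cT\subset A\cap Y$, so $A$ is a candidate. It was not accepted, so more than $\theta p^j$ of its vectors lie in members of $\cC$. At least $\theta p^j/2$ of these vectors are outside $Y$. They belong to no other member of $\cA$, so they lie in $Z$. Since the sets $A\setminus Y$ are pairwise disjoint, the number of such $A$ is at most $|Z|/(\theta p^j/2)\leq4\theta M$.
\end{description}
Adding the three bounds proves (ii).
\end{proof}

\subsection{Coloring the subspaces}

\begin{proof}[Proof of Lemma~\ref{lem:coloring}]
Let $\epsilon=2^{-n-2}$. Fix $j\in[n-1]$, and write $M=p^{n-j}$. Fix also a family $\cC\in\mathfrak{C}_j$, a color, and a set $R\subset\F_p^n$ whose complement is a union of at most $4M/p$ subspaces. Let $\xi$ be the number of vectors of $R$ that lie in a member of $\cC$ of the chosen color.

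A vector outside $Y(\cC)$ is counted with probability at most $1/2$, so $\mathbb{E}\xi\leq|R|/2+2\theta p^n$. Moreover, $\xi$ depends on the colors of at most $2M$ subspaces, each of which affects it by at most $p^j$. By McDiarmid's inequality,
\begin{equation}\label{eq:half}
\xi\leq\frac{|R|}2+(2\theta+\epsilon)p^n
\end{equation}
fails with probability at most $\exp(-\epsilon^2M)$. For each $j$, the number of choices of $\cC$, the color and $R$ is at most
$$2|\mathfrak{C}_j|(p^{n^2}+1)^{4M/p}=e^{o(M)}.$$
As $M\geq p$, with probability $1-o(1)$ the inequality \eqref{eq:half} holds for all $j$ and all these choices. Fix a coloring with this property that also satisfies the conclusion of Lemma~\ref{lem:few}.

Let $\cA$ be a family of proper subspaces such that $\cA\cup I(\cA)$ is monochromatic. We show that $\cA$ does not cover $\F_p^n$. For $j\in[n-1]$, let $\cA_j$ be the family of its $j$-dimensional members. By Lemmas~\ref{lem:few} and~\ref{lem:disjoint}, each $\cA_j$ is almost disjoint. Set $R_n=\F_p^n$, and $R_j=R_{j+1}\setminus\bigcup\cA_j$ for $j=n-1,\dots,1$.

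By \eqref{eq:size}, the complement of $R_{j+1}$ is a union of at most $\sum_{i=j+1}^{n-1}2p^{n-i}\leq4p^{n-j-1}$ subspaces. Choose $\cC\in\mathfrak{C}_j$ with $|\cA_j\setminus\cC|\leq12\theta p^{n-j}$. The members of $\cA_j\cap\cC$ all have the same color, so \eqref{eq:half}, with $R=R_{j+1}$, bounds the number of vectors of $R_{j+1}$ that they cover. The members of $\cA_j\setminus\cC$ cover at most $12\theta p^n$ vectors. Hence
$$|R_j|\geq\frac{|R_{j+1}|}2-(14\theta+\epsilon)p^n\geq\frac{|R_{j+1}|}2-2\epsilon p^n.$$
Iterating, we get $|R_1|\geq(2^{1-n}-4\epsilon)p^n=2^{-n}p^n>1$. So $R_1$ contains a nonzero vector, and this vector lies in no member of $\cA$.
\end{proof}

\subsection{Sunflowers}

Distinct sets $E_1,\dots,E_t$ form a \emph{sunflower} with \emph{kernel} $Q$ if $E_i\cap E_{i'}=Q$ whenever $i\neq i'$. The pairwise disjoint sets $E_i\setminus Q$ are its \emph{petals}. We use the following theorem of F\"uredi \cite{Fu}.

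\begin{lemma}\label{lem:furedi}
For all integers $k,t\geq2$ there is $c=c(k,t)>0$ with the following property. Every finite family $\mathcal{E}$ of $k$-element sets has a subfamily $\mathcal{E}^*$ of size at least $c|\mathcal{E}|$ such that the intersection of any two distinct members of $\mathcal{E}^*$ is the kernel of a sunflower formed by $t$ members of $\mathcal{E}^*$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The case $n=1$ is trivial, so let $n\geq2$. Fix a prime $p=p(n)$ and a coloring as in Lemma~\ref{lem:coloring}. Let $m=p^n$, and let $c=c(m,m+1)$ be given by Lemma~\ref{lem:furedi}. Given $N$, let $q\geq p$ be the smallest power of $p$ with $q^n\geq N$. Then $q\leq pN^{1/n}$.

Let $G$ be the graph on $\F_q^n$ in which distinct $x$ and $y$ are adjacent if the subspace $A(x,y)$ from \eqref{eq:pattern} is red. Adjacency is decided by the zero-pattern of the $m$ linear polynomials $\langle a,x-y\rangle$, $a\in\F_p^n$, so $G$ is algebraic of complexity $(n,1,m)$. We show that its homogeneous sets have size at most $mq/c$. Any induced subgraph on $N$ vertices then proves the theorem, with $C=mp/c$.

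Suppose that $S$ is homogeneous and $|S|>mq/c$. To each $x\in S$ assign the $m$-element set
$$E_x=\{(a,\langle a,x\rangle):a\in\F_p^n\}\subset\F_p^n\times\F_q.$$
These sets are distinct, and the projection of $E_x\cap E_y$ to $\F_p^n$ is $A(x,y)$. Apply Lemma~\ref{lem:furedi} to them, and let $S^*\subset S$ correspond to the resulting subfamily. Then $|S^*|$ exceeds $mq$, the size of the ground set. It is therefore impossible for every $E_x$ with $x\in S^*$ to have an element that lies in none of the others. Fix $x\in S^*$ such that each element of $E_x$ lies in $E_y$ for some $y\in S^*\setminus\{x\}$. Then
$$\cA=\{A(x,y):y\in S^*\setminus\{x\}\}$$
is a family of proper subspaces that covers $\F_p^n$.

Let $y,z\in S^*\setminus\{x\}$. The set $E_x\cap E_y$ is the kernel of a sunflower formed by $m+1$ of the sets $E_w$, $w\in S^*$. As $|E_z|=m$, the petal of one of these sets $E_w$ is disjoint from $E_z$. This petal is nonempty, because the kernel has fewer than $m$ elements, so $w\neq z$. Moreover, $E_w\cap E_z=E_x\cap E_y\cap E_z$, which gives
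$$A(x,y)\cap A(x,z)=A(w,z).$$
Thus every member of $\cA\cup I(\cA)$ has the form $A(u,v)$ for distinct $u,v\in S$. Since $S$ is homogeneous, $\cA\cup I(\cA)$ is monochromatic. This contradicts Lemma~\ref{lem:coloring}.
\end{proof}

\section{A construction of algebraic hypergraphs}\label{sect:hypergraphs}

It remains to prove Theorem~\ref{thm:hypersharp}. We define a hypergraph with bounded independence number and few large cliques, and then pass to a random induced subhypergraph. In this section $r\geq3$ and $n\geq2$ are fixed, implied constants may depend on them, and $q$ is a large prime. We regard $[n]$ as a subset of $\F_q$.

Let $\cP$ be the set of monic polynomials of degree $n$ in one variable over $\F_q$, identified with $\F_q^n$ through their coefficients. A member of $\cP$ takes each value at most $n$ times, and two distinct members agree at fewer than $n$ points. For distinct $y,z\in\cP$, we may therefore define $\iota(y,z)$ to be the least $a\in[n]$ with $y(a)\neq z(a)$.

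\begin{definition}
Let $a\in[n]$. A set $S\subset\cP$ is \emph{$a$-separated} if $\iota(y,z)=a$ for all distinct $y,z\in S$, and
\begin{equation}\label{eq:separated}
y(b)\neq z(b),\qquad\text{where }b=(x_j\circ\dots\circ x_1)(a),
\end{equation}
for every $0\leq j\leq r-2$ and all distinct $x_1,\dots,x_j,y,z\in S$. For $j=0$, we read $b=a$. A set is \emph{separated} if it is $a$-separated for some $a\in[n]$.
\end{definition}

Let $\cH$ be the $r$-uniform hypergraph on $\cP$ whose edges are the separated $r$-sets. Whether an $r$-set is separated is decided by the vanishing of $O(1)$ expressions $y(b)-z(b)$ as in \eqref{eq:separated}. Each of them is a polynomial of degree $O(1)$ in the coefficients of the $r$ vertices. Hence $\cH$ is algebraic of complexity $(n,d,m)$, with $d$ and $m$ depending only on $r$ and $n$.

\begin{lemma}\label{lem:basic}
Every clique of $\cH$ with at least $r$ vertices is separated, and every independent set of $\cH$ has size $O(1)$.
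\end{lemma}

\begin{proof}
In a clique with at least $r$ vertices, any set of at most $r$ vertices lies in an edge. As $r\geq3$, the function $\iota$ takes the same value on any two intersecting pairs, so it has a constant value $a$. Then every edge of the clique is $a$-separated, and hence so is the clique.

For the second statement, order $\cP$ arbitrarily. By repeated use of Ramsey's theorem, every set that is sufficiently large in terms of $r$ and $n$ has a subset $S$ of size $n+r$ with the following two properties. The function $\iota$ has a constant value $a$ on $S$, and for each $j\leq r-2$, the truth of \eqref{eq:separated} for distinct $x_1,\dots,x_j,y,z\in S$ depends only on their relative order. We show that $S$ is $a$-separated, so that it contains an edge.

If not, let $j$ be minimal such that \eqref{eq:separated} fails for some relative order. Then $j\geq1$. As $|S|\geq n+j+1$, we can fix $x_1,\dots,x_{j-1},y,z\in S$ so that $n$ different choices of $x_j\in S$ give this order. By the minimality of $j$, these $n$ polynomials take distinct values at $(x_{j-1}\circ\dots\circ x_1)(a)$. But $y$ and $z$ agree at all of these $n$ values, which is impossible.
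\end{proof}

To count separated sets, we use the following form of the argument of Kleitman and Winston \cite{KW}. We include its short proof.

\begin{lemma}\label{lem:KW}
Let $0<\beta<1$, and let $k$ and $R$ be positive integers. Let $\Gamma$ be a graph with at most $e^{\beta k}R$ vertices, in which every set $Q$ of at least $R$ vertices spans at least $\beta|Q|^2/2$ edges. Then every independent set of $\Gamma$ is contained in a set $J\cup Q_J$, where $J\subset V(\Gamma)$, $|J|\leq k$, $|Q_J|\leq R$, and $Q_J$ depends only on $\Gamma$ and $J$.
\end{lemma}

\begin{proof}
Fix an ordering of the vertices. Given an independent set $S$, start with $J=\emptyset$ and $Q=V(\Gamma)$. While $|Q|>R$, remove from $Q$ the first vertex $v$ of maximum degree in $\Gamma[Q]$. If $v\in S$, also add $v$ to $J$ and remove its neighbors from $Q$. Throughout, $S\subset J\cup Q$. Each addition to $J$ multiplies $|Q|$ by at most $1-\beta$, so there are at most $k$ additions. The whole process can be reconstructed from the final set $J$.
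\end{proof}

Let $t=\lceil q^{1/(r-1)}\rceil$. The next lemma is the main step. Its proof evaluates the members of a separated set on a growing set of points. Either the set of values is $t$ times larger than the set of points, or the values are so concentrated that Lemma~\ref{lem:KW} applies.

\begin{lemma}\label{lem:count}
There is a collection of at most $\exp(O(t\log^2q))$ subsets of $\cP$, each of size at most $5q$, such that every separated set is contained in one of them.
\end{lemma}

\begin{proof}
Let $S$ be $a$-separated. Starting with $A_0=\{a\}$, we build sets $A_j\subset\F_q$ and pairwise disjoint sets $T_1,T_2,\ldots\subset S$ such that, for $j\geq1$,
$$|T_j|\leq2nt,\qquad|A_j|\geq t^j,\qquad A_j=\{x(b):x\in T_j,\ b\in A_{j-1}\}.$$
Suppose that $A_j$ is defined. If $j=r-2$, stop and set $A=A_j$ and $B=\F_q$. Note that then $|B|\leq t^{r-1}\leq t|A|$.

If $j<r-2$, start with $T_{j+1}=\emptyset$ and $B=\emptyset$. As long as $|B|<t|A_j|$ and some $x\in S\setminus(T_1\cup\dots\cup T_{j+1})$ satisfies $x(b)\notin B$ for at least half of the elements $b\in A_j$, add one such $x$ to $T_{j+1}$ and add its values on $A_j$ to $B$. Each addition increases $|B|$ by at least $|A_j|/(2n)$, so there are at most $2nt$ additions. If we end with $|B|\geq t|A_j|$, set $A_{j+1}=B$ and continue. Otherwise, stop and set $A=A_j$.

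When the process stops, let the undefined sets among $T_1,\dots,T_{r-2}$ be empty, and put $T=T_1\cup\dots\cup T_{r-2}$. The sets $A$ and $B$ are determined by $(a,T_1,\dots,T_{r-2})$, for which there are $\exp(O(t\log q))$ possibilities. In both ways of stopping, $|B|\leq t|A|$, and $S\setminus T$ is contained in
$$\cP'=\{y\in\cP:y(b)\in B\text{ for at least half of the elements }b\in A\}.$$
Let $\Gamma$ be the graph on $\cP'$ in which two polynomials are adjacent if they agree at some point of $A$. Every element of $A=A_j$ has the form $(x_j\circ\dots\circ x_1)(a)$ with $x_i\in T_i$. By \eqref{eq:separated}, the set $S\setminus T$ is therefore independent in $\Gamma$.

Let $Q\subset\cP'$ have size at least $4q$. For $(b,c)\in A\times B$, let $\lambda_{b,c}$ be the number of $y\in Q$ with $y(b)=c$. The average $\lambda$ of these numbers satisfies $\lambda\geq|Q|/(2|B|)\geq2$. By convexity,
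$$\sum_{(b,c)\in A\times B}\binom{\lambda_{b,c}}2\geq\frac{|A||B|\lambda^2}4\geq\frac{|A||Q|^2}{16|B|}\geq\frac{|Q|^2}{16t}.$$
The left-hand side counts each edge of $\Gamma[Q]$ fewer than $n$ times, and it counts no other pairs. Hence $Q$ spans at least $|Q|^2/(16nt)$ edges.

We may now apply Lemma~\ref{lem:KW} with $R=4q$, $\beta=1/(8nt)$ and $k=\lceil8n^2t\log q\rceil$. It gives $S\subset T\cup J\cup Q_J$, where there are $\exp(O(t\log^2q))$ possibilities for $J$. Since $t=O(\sqrt q)$, the set $T\cup J\cup Q_J$ has size at most $2nrt+k+4q\leq5q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hypersharp}]
By increasing $C$, we may assume that $N$ is large. Choose a prime $q$ with $N^{(r-1)/\gamma}\leq q\leq2N^{(r-1)/\gamma}$, and let $s=\lceil t\log^2q\rceil$. Then $s=O(N^{1/\gamma}\log^2N)$. By Lemmas~\ref{lem:basic} and~\ref{lem:count}, the number of cliques of size $s$ in $\cH$ is at most
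$$e^{O(s)}\binom{5q}s\leq\left(\frac{C_0q}s\right)^s$$
for some $C_0=C_0(r,n)\geq1$.

Let $V$ contain each element of $\cP$ independently with probability $s/(2C_0q)<1$. The probability that $V$ contains a clique of size $s$ is at most $2^{-s}$. By Chernoff's inequality, with probability $1-o(1)$ we have
$$|V|\geq\frac{sq^{n-1}}{4C_0}\geq tq^{n-1}\geq q^{\gamma/(r-1)}\geq N.$$
Hence $\cH$ has an induced subhypergraph on $N$ vertices with no clique of size $s$. Its independence number is $O(1)$ by Lemma~\ref{lem:basic}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:central} also gives an off-diagonal statement. Suppose that the edges of an $r$-uniform hypergraph are the $r$-sets on which a single polynomial of degree at most $d$ is nonzero; such hypergraphs are called \emph{strongly-algebraic} in \cite{ST}. Taking $K=N^{\beta/n}$ with $0<\beta\leq1$, we find either an independent set of size at least $N^{1-\beta}$, or a clique of size at least $\frac1{12}(N^{\beta/n}/d)^{1/(r-1)}$. A conclusion of this type is derived in \cite[Theorem 1.6]{ST} under an additional Ramsey hypothesis.

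The factor $dm$ in Theorem~\ref{thm:main} is needed already for $n=1$. Let $dm$ divide $N$, take the complex $N$-th roots of unity as vertices, and join $x$ and $y$ if $x^{dm}=y^{dm}$. The polynomial $x^{dm}-y^{dm}$ is a product of $m$ polynomials of degree $d$, so this graph has complexity $(1,d,m)$. It is a disjoint union of cliques of size $dm$, so for $N\geq(dm)^2$ its largest homogeneous set has size $N/(dm)$.

The construction in Theorem~\ref{thm:sharp} uses a field of positive characteristic and a number of polynomials that grows with $n$. We do not know whether the exponent $1/n$ remains optimal in characteristic zero, or for graphs defined by a single polynomial. Finally, for $r\geq3$ the two bounds in Corollary~\ref{cor:exponent} differ by $r-2$, and the exact value of $\gamma_r(n)$ remains open.

\end{document}
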